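\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\ind}{ind}
\def\DM{\mathrm{DM}}
\def\AA{\mathbb A}\def\GG{\mathbb G}\def\NN{\mathbb N}\def\PP{\mathbb P}
\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cH{\mathcal H}
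\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cS{\mathcal S}\def\cU{\mathcal U}
\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\fg{\mathfrak g}\def\fm{\mathfrak m}
\def\un{\underline n}\def\um{\underline m}

\title{On the Voevodsky motives of the fibres of the Hitchin map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the motive of every geometric fibre of the Hitchin map lies in the thick subcategory generated by the Tate twists of the motive of one abelian variety: the product of the Jacobians of the normalised components of the spectral curve, counted with multiplicity. The spectral curve may be singular, reducible and non-reduced. In coprime degree, only the characteristic is inverted in the coefficients. The case of the nilpotent cone sharpens a theorem of Hoskins and Pepin Lehalleur: for a pointed curve $C$ of genus at least three, the integral motives of the rank $n$ Higgs moduli space and of $\Jac(C)^n$ are each a direct factor of a sum of Tate twists of the other.
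\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Higgs moduli spaces, Hitchin fibres and their motives}

Fix a field $k$ and a curve $C$ of genus $g$ over $k$ which is smooth, projective and geometrically connected. Let $L$ be either $\omega_C$ or a line bundle of degree greater than $2g-2$. We write $H^L_{n,d}$ for the moduli space of semistable Higgs bundles $(E,\theta\colon E\to E\otimes L)$ of rank $n$ and degree $d$, and we omit $L$ when $L=\omega_C$. The characteristic polynomial of $\theta$ defines the Hitchin map
\[ h\colon H^L_{n,d}\longrightarrow A=\bigoplus_{i=1}^n H^0(C,L^i), \]
which is proper. If $n$ and $d$ are coprime, $H_{n,d}$ is smooth and has the same motive as the nilpotent cone $h^{-1}(0)$.

The Betti numbers of $H_{n,d}$ were determined by Schiffmann \cite{Sch} and Mellit \cite{Me}, and Garc\'ia-Prada, Heinloth and Schmitt \cite{GPHS} studied its class in the Grothendieck ring through moduli of chains. Building on the latter work, Hoskins and Pepin Lehalleur \cite[Theorem 1.1]{HP} proved that, when $C(k)\ne\emptyset$, the rational motive of $H_{n,d}$ is a direct factor of the motive of an unspecified power of $C$. With Fu, they gave an integral formula in rank two and a rational formula in rank three \cite{FHP2,FHP3}. They treated twisted Higgs bundles and fixed determinants in \cite{HPm}. Maulik, Shen and Yin \cite{MSY} decomposed the rational motive of $H_{n,d}$ relative to $A$.

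Less is known about the other fibres of $h$. Whether Hitchin fibres have abelian motives is raised at the end of the introduction of \cite{HPm}. Singular fibres are described in rank two in \cite{GO}, and the classes of compactified Jacobians of nodal curves are computed in \cite{MSV}. Over reduced spectral curves, the fibres are modelled on affine Springer fibres. In the equivalued case these have pavings by \cite{GKM}. For tamely ramified elements, Tsai \cite{Ts} stratified them recursively, and Kivinen and Tsai \cite{KT} computed their point counts and weight polynomials. For motivic classes attached to plane branches, see also the preprint \cite{PB}.

\subsection{The results}

We work in Voevodsky's category $\DM(k,R)$, where $R$ is a commutative ring in which the exponential characteristic of $k$ is invertible. In characteristic zero one can take $R=\ZZ$.

Suppose that $k$ is algebraically closed. Let $D$ be a projective curve whose reduced components have multiplicities $e_i$ and normalisations $\Sigma_i$. Put
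\[ J_D=\prod_i\Jac(\Sigma_i)^{e_i},\qquad \cD_D=\big\langle M(J_D)\{j\}:j\in\ZZ\big\rangle, \]
where the brackets denote the generated thick subcategory. A point $a\in A(k)$ defines a spectral curve $D_a$ in the total space of $L$, and we set $\cD_a=\cD_{D_a}$.

\begin{thm}\label{thm:fibres}
Let $k$ be algebraically closed. Assume that $n$ and $d$ are coprime or that $R$ is a $\QQ$-algebra. Then $M(h^{-1}(a))$ lies in $\cD_a$ for every $a\in A(k)$.
\end{thm}

The motive need not be a direct factor of a sum of twists of $M(J_{D_a})$, since the fibre over an integral nodal curve is not pure. For $a=0$ we have $J_{D_a}=\Jac(C)^n$ and the motive is pure. In this case the proof works over any field and gives the following. Here $\ind(C)$ is the greatest common divisor of the degrees of the closed points of $C$, and $C^{(m)}$ is the $m$th symmetric power.

\begin{thm}\label{thm:total}
Let $k$ be any field and let $n$ and $d$ be coprime. Assume that the integer $\gcd(d+n(1-g),\ind C)$ is invertible in $R$, as it is when $C(k)\neq\emptyset$ or $R$ is a $\QQ$-algebra.
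\begin{enumerate}[label=\upshape(\roman*)]
\item $M(H_{n,d})$ is a direct factor of a finite sum of motives $M(C^{(m_1)}\times\dots\times C^{(m_n)})\{j\}$ with $j\geq0$.
\item If $C(k)\ne\emptyset$, it is a direct factor of a finite sum of motives $M(\Jac(C)^n)\{j\}$ with $j\ge0$. If also $g\geq3$, then conversely a Tate twist of $M(\Jac(C)^n)$ is a direct factor of $M(H_{n,d})$.
\item If $R$ is a $\QQ$-algebra, it is a direct factor of a finite sum of motives $M(C^{ng})\{j\}$ with $j\geq0$. For $R=\QQ$ and any complex curve of genus $g\geq3$, no smooth projective variety of dimension less than $ng$ can replace $C^{ng}$.
\end{enumerate}
\end{thm}

A finite sum as in (iii) is a direct factor of the motive of a power of $C$. So Theorem \ref{thm:total} contains \cite[Theorem 1.1]{HP}, removes the rational point from it, gives an integral form, and finds the optimal power for $g\geq3$. For $g=2$, our argument only shows that the optimal power is $2n-1$ or $2n$. We also show that the Hitchin fibres for $\mathrm{SL}_n$ have abelian motives (Theorem \ref{thm:SL}), and that compactified Jacobians of rational planar curves have mixed Tate integral motives (Corollary \ref{cor:jac}).

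The proof first ignores stability and studies the stack of all torsion-free sheaves on the spectral curve. This stack is singular and of infinite type. In \S\ref{sec:motives} we define what it means for such a stack to be built from a given thick subcategory.

In \S\ref{sec:nilp} we treat nilpotent Higgs bundles on an orbifold curve. We stratify by Jordan type, as in \cite{La,Sch,MS}, and contract the strata onto stacks of injective chains. We approximate these by Quot schemes, following \cite{BGL,HPb}.

In \S\ref{sec:planar} we reduce an arbitrary planar curve to that case. At a singular point with coordinates $t,y$, we filter the sheaf so that $t$ has degree $1$ and $y$ has degree at least $s$, and we let $s$ grow. Crossing walls in the direction of a Jacobson--Morozov filtration is the descent method of Waldspurger and DeBacker \cite{DeB}, which Tsai \cite{Ts} made geometric. When $s$ reaches the first slope of the Newton polygon, the filtered sheaves become sheaves on a weighted blow-up. This step needs neither tameness nor reducedness. The varieties that occur as fibres in the wall-crossings have mixed Tate motives by Appendix \ref{app}. Finally, in \S\ref{sec:rec} we restore stability by a Harder--Narasimhan recursion.

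\medskip\noindent\textbf{Notation and conventions.}
We write $M\{j\}=M(j)[2j]$. A motive is \emph{mixed Tate} if it lies in $\langle R\{j\}:j\in\ZZ\rangle$. It is \emph{abelian} if it lies in the thick subcategory generated by the twists of motives of products of smooth projective curves. Purely inseparable extensions do not change $\DM(k,R)$ \cite{CD}, so we assume that $k$ is perfect. Stacks are algebraic and locally of finite type over $k$, with affine diagonal. Strata carry their reduced structure. An \emph{affine bundle} is a torsor under a vector bundle. Filtrations are decreasing and indexed by $\RR$.

\section{Higgs bundles and weight filtrations}

\subsection{Stacks of Higgs bundles}\label{sec:higgs}

We refer to \cite{Ni} and \cite[\S2]{HP} for the moduli spaces. Let $\cH_a$ be the stack of Higgs bundles of any degree with characteristic polynomial $a$. Let $\cH^{ss}_{a,d}$ and $\cH^s_{a,d}$ be its semistable and stable loci in degree $d$.

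For $D$ as in the introduction, let $\cP(D)$ be the stack of coherent sheaves on $D$ which have no non-zero subsheaf of finite length and have length $e_i$ at the $i$th generic point. By the spectral correspondence \cite{BNR,Scha}, $\cH_a$ and $\cP(D_a)$ have the same reduction.

Higgs bundles $F',F''$ of ranks $n',n''$ have $\Ext^i(F'',F')=0$ for $i>2$, and
\begin{equation}\label{eq:ext}
\chi(F'',F')=-n'n''\deg L,\qquad \Ext^2(F'',F')\simeq\Hom(F',F''\otimes\omega_C\otimes L^{-1})^\vee;
\end{equation}
see \cite{GK,MS}. Consider families over a reduced base on which $\dim\Ext^2$ is constant. The stack of extensions is then a \emph{vector bundle stack}: over an affine scheme it is $[V^1/V^0]$ for a map of vector bundles $V^0\to V^1$. Its relative dimension is $n'n''\deg L$ if $\Ext^2=0$.

The stack of stable Higgs bundles is a $\GG_m$-gerbe over its moduli space. For a closed point $c\in C$ and $m\gg0$, it carries the weight one vector bundles $H^0(E|_c)$ and $H^0(E(mc))$. Their ranks are $n\deg c$ and $d+n(1-g)+mn\deg c$. If $n$ and $d$ are coprime, the greatest common divisor of all these ranks is $\gcd(d+n(1-g),\ind C)$.

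\subsection{Weight filtrations}

Let $W$ be a finite-dimensional vector space graded by $\RR/\ZZ$, possibly trivially. Write $\Aut(W)$ for the graded automorphisms and $\End_s$ for the endomorphisms of degree $s$. A nilpotent $\nu\in\End_s$ has a homogeneous Jordan basis $(v_{j,i})_{1\le i\le l_j}$ with $\nu v_{j,i}=v_{j,i+1}$. In particular, there are finitely many nilpotent orbits.

Choose numbers $\eta_j\in[0,1)$ and give $v_{j,i}$ the \emph{weight} $2i-l_j-1+\eta_j$. Then $\nu$ has weight $2$. Let $W^c$ be the span of the basis vectors of weight at least $c$.

\begin{lemma}\label{lem:weights}
The following hold in every characteristic.
\begin{enumerate}[label=\upshape(\roman*)]
\item The cokernel of $\ad\nu$ on $\End(W)$ has weights less than $1$. Its weights are at most $0$ if $\eta_j$ depends only on $l_j$.
\item If $P\subset\Aut(W)$ is the stabiliser of $W^\bullet$, the orbit map $P\to\End_s^{\geq2}$ of $\nu$ is smooth, and so has dense image.
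\item Let $\eta_j=\epsilon l_j$ with $0\le\epsilon<1/\dim W$. Any filtration $G^\bullet$ with $\dim G^c=\dim W^c$ and $\nu G^c\subset G^{c+2}$ for all $c$ equals $W^\bullet$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps from block $j$ to block $j'$ form the module $k[X,Y]/(X^{l_j},Y^{l_{j'}})$, on which $\ad\nu$ acts as $Y-X$. Its generator has weight $2-l_j-l_{j'}+\eta_{j'}-\eta_j$. The top weight of the cokernel is therefore $-|l_j-l_{j'}|+\eta_{j'}-\eta_j$, which proves (i). Hence the differential $\End_0^{\ge0}\to\End_s^{\geq2}$ of the orbit map is surjective, which proves (ii).

For (iii), first let $\epsilon=0$ and let $l$ be the largest block size; we may assume $l>1$. The hypothesis gives $\nu^{l-1}W\subset G^{l-1}$ and $G^{2-l}\subset\ker\nu^{l-1}$. Both are equalities for dimension reasons, and we apply induction to $\ker\nu^{l-1}/\nu^{l-1}W$. For $\epsilon>0$, this shows that $G^c=W^c$ for $c\in\ZZ$. For every block size $l$ and $1\le i\le l$, we have
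\begin{equation}\label{eq:refined}
W^{2i-l-1+\epsilon l}=\nu^{i-1}W^{1-l}+W^{2i-l}.
\end{equation}
Since $G^{1-l+\epsilon l}=G^{1-l}$ by dimension, $G^{2i-l-1+\epsilon l}$ contains this space, and hence equals it.
\end{proof}

\section{Voevodsky's category and motives of stacks}\label{sec:motives}

\subsection{Motives of schemes}

We use the following properties of the compactly supported motive $M^c(X)$ of a quasi-projective scheme \cite{Vo,Ke,CD}. It is compact, it has proper pushforwards and flat pullbacks, and it fits into localisation triangles compatible with flat pullback. It satisfies homotopy invariance and the K\"unneth and projective bundle formulae, and universal homeomorphisms do not change it. It equals $M(X)$ if $X$ is projective, and $M(X)^\vee\{\dim X\}$ if $X$ is smooth and equidimensional.

We also use the motivic Bia{\l}ynicki-Birula decomposition \cite[Theorem A.4]{HP}. Let $\GG_m$ act on a smooth quasi-projective $X$ with projective fixed locus, and suppose that all limits as $t\to0$ exist. Then $M(X)\simeq\bigoplus_FM(F)\{c_F\}$, where $F$ runs over the fixed components and $c_F$ is the codimension of the attracting set of $F$.

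\begin{lemma}\label{lem:sym}
Let $\Sigma$ be a smooth projective connected curve of genus $g$ with a rational point. Then $M(\Sigma^{(m)})$ is a direct factor of a finite sum of non-negative twists of $M(\Jac\Sigma)$. For $m\geq g$, the motive $M(\Jac\Sigma)$ is a direct factor of $M(\Sigma^{(m)})$.
\end{lemma}

\begin{proof}
We follow Dold's argument in topology \cite{Do}. Let $i\colon\Sigma^{(m)}\to\Sigma^{(m+1)}$ add the rational point. Let $\tau_{m,j}$ be the finite correspondence which sends a divisor of degree $m$ to the sum of its subdivisors of degree $j$. At the generic divisor, and hence as correspondences, $\tau_{m+1,j}\,i=\tau_{m,j}+i\,\tau_{m,j-1}$. So $\sum_{j=0}^m(-i)^{m-j}\tau_{m+1,j}$ is a left inverse of $i$. Now $\Sigma^{(m)}$ is a projective bundle over the Jacobian for large $m$, which gives the first claim. The birational morphism $\Sigma^{(g)}\to\Jac\Sigma$ is split surjective on motives, which gives the second.
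\end{proof}

\subsection{Good stacks}

We approximate stacks by schemes, in the spirit of \cite{To,HPb}. A \emph{chart} of a finite type stack $\cU$ is a composite of affine bundles $T\to\cU$, of constant relative dimension $r$, with $T$ a quasi-projective scheme. By Jouanolou's trick, $T$ can be taken affine. Put $M^c(\cU)=M^c(T)\{-r\}$. The fibre product of two charts is a chart. By homotopy invariance, $M^c(\cU)$ and its localisation triangles are therefore independent of the chart.

A stack is \emph{charted} if all its quasi-compact open substacks have charts. It is \emph{admissible} if it has a charted $G$-torsor for some product $G$ of general linear groups.

\begin{lemma}\label{lem:adm}
The stack of vector bundles of fixed rank on a smooth projective curve is admissible. If $\cX$ is admissible and the base changes of $\cY\to\cX$ to affine schemes are disjoint unions of quasi-projective schemes, then $\cY$ is admissible.
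\end{lemma}

\begin{proof}
For the second claim, pull back the torsor and its affine charts.

For the first, fix a closed point $c$ with a uniformiser and put $V_m=H^0(E|_{mc})$. Let $P$ be the frame bundle of $V_1$. The splittings of the surjections $V_{i+1}\to V_i$ for $i<m$ form an affine bundle $P_m\to P$. The kernels are copies of $V_1$, so $V_m$ is trivial on $P_m$.

Work over a quasi-compact open substack of bundles of one degree. For $j\gg0$, the frame bundle $Q$ of $H^0(E(jc))$ is an open subscheme of a Quot scheme and has a linearised ample line bundle. For $m\gg j$, the bundle $H^0(E(jc))$ is a subbundle of $V_m$, so $P_m$ maps to a Grassmannian. Its pullback to the Stiefel variety is affine over $Q$. By descent, $P_m$ is a quasi-projective scheme.
\end{proof}

All the stacks below are admissible by this lemma. For example, pushing forward along a finite map $D\to\PP^1$ makes $\cP(D)$ affine and of finite type over a stack of vector bundles.

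In the rest of this section, $\cD$ is a thick subcategory of compact motives with $\cD\{-1\}\subset\cD$.

\begin{defn}
A charted stack is \emph{$\cD$-good} if every quasi-compact open substack $\cU$ lies in another one $\cU'$ such that the restriction $M^c(\cU')\to M^c(\cU)$ factors through an object of $\cD$. An admissible stack is \emph{$\cD$-good} if it has a charted $G$-torsor which is $\cD\{\dim G\}$-good.
\end{defn}

\begin{prop}\label{prop:good}
The condition does not depend on the torsor. For admissible stacks, the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item If two of $\cX$, a closed substack and its complement are $\cD$-good, so is the third. In particular, nilpotents can be ignored.
\item A disjoint union is $\cD$-good if and only if each term is. If the level sets of an upper semicontinuous function $|\cX|\to\NN$ are $\cD$-good, so is $\cX$.
\item Let $\cY\to\cX$ have relative dimension $r$. Suppose that it is an affine bundle, a vector bundle stack, a finite universal homeomorphism, the complement of the zero section in a vector bundle of positive rank, or a torsor under a product of general linear groups. Then $\cX$ is $\cD$-good if and only if $\cY$ is $\cD\{r\}$-good.
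\item If $\cX_1$ is $\cD_1$-good, $\cX_2$ is $\cD_2$-good and $\cD_1\otimes\cD_2\subset\cD$, then $\cX_1\times\cX_2$ is $\cD$-good.
\item A quasi-projective scheme $X$ is $\cD$-good if and only if $M^c(X)\in\cD$.
\end{enumerate}
\end{prop}

\begin{proof}
We first treat charted stacks, without using torsors. Call a morphism \emph{null} if it factors through $\cD$, or equivalently vanishes in the Verdier quotient by $\cD$.

For (i), choose $\cU\subset\cU'\subset\cU''$ such that both restrictions are null on two of the three terms of the localisation triangles. Their composite is then null on the third term. A quasi-compact open substack meets finitely many terms or level sets, so (ii) follows. Part (iv) is the K\"unneth formula. For (v), take $\cU=X$.

In (iii), the preimages of quasi-compact opens of $\cX$ are cofinal among those of $\cY$. In the first three cases, $M^c(\cY|_\cU)\simeq M^c(\cU)\{r\}$ compatibly with restriction. For a vector bundle stack, this is seen by taking the chart $V^1$ over an affine chart of $\cU$.

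Now let $\cY=V\setminus0$. If $\cX$ is $\cD$-good, then $\cY$ is $\cD\{r\}$-good by (i). Conversely, suppose that $\cY$ is $\cD\{r\}$-good, and fix $\cU$. Choose $N$ such that $V^{\oplus N}$ has a trivial rank one summand on an affine chart of $\cU$. Pushforward along the zero section then vanishes, since $\Hom(R,R\{1\})=0$. Hence
\[ M^c(\cU)\{Nr\}\simeq M^c(V^{\oplus N}|_\cU)\longrightarrow M^c((V^{\oplus N}\setminus0)|_\cU) \]
is split injective. The stack $V^{\oplus N}\setminus0$ is stratified by vector bundles of rank at most $(N-1)r$ over $\cY$, so it is $\cD\{Nr\}$-good. Any $\cU'$ which witnesses this over $\cU$ makes $M^c(\cU')\to M^c(\cU)$ null. Finally, a frame bundle is a tower of affine bundles and complements of zero sections.

Two charted torsors over an admissible stack can now be compared through their fibre product. The statements for admissible stacks follow by pulling back to torsors.
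\end{proof}

\begin{lemma}\label{lem:descent}
Let $\cY\to\cX$ be a morphism of admissible stacks, with $\cY$ being $\cD$-good.
\begin{enumerate}[label=\upshape(\roman*)]
\item Suppose that $\cX$ is of finite type and that $\cY$ is a $\GG_m$-gerbe with weight one vector bundles whose ranks generate the unit ideal of $R$. Then $\cX$ is $\cD\{1\}$-good.
\item Suppose that $R$ is a $\QQ$-algebra, that the morphism is finite, and that its geometric fibres are the orbits of a finite group $\Gamma$ acting over $\cX$. Then $\cX$ is $\cD$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume that $\cX$ is a quasi-projective scheme $X$. If $V$ has weight one and rank $r$, then $B=V\setminus0$ is a Severi--Brauer scheme over $X$, and $M^c(B)\in\cD\{r\}$. Pull back to $B$, cap with $c_1(\omega_{B/X}^{-1})^{r-1}$ and push forward. This factors multiplication by $r^{r-1}$ on $M^c(X)$ through $M^c(B)\{1-r\}\in\cD\{1\}$. These integers generate the unit ideal.

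In (ii), the motive of a chart of $\cX$, or of its torsor, is the $\Gamma$-invariant direct factor of the motive of its pullback. This is compatible with restriction.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\cX$ be smooth and admissible of pure dimension $\delta$. Suppose that every morphism from a smooth affine scheme $T$ to $\cX$ is the value at $1$ of a morphism $T\times\AA^1\to\cX$ whose value at $0$ factors through a smooth projective scheme $Q$ with $M(Q)^\vee\in\cD$. Then $\cX$ is $\cD\{\delta\}$-good.
\end{lemma}

\begin{proof}
Let $P\to\cX$ be a charted torsor, let $\cU\subset P$ be a quasi-compact open substack, and let $T$ be an affine chart of $\cU$. Vector bundles on $T\times\AA^1$ are pulled back from $T$ \cite{Li}, so the homotopy lifts to $P$. Its value at $0$ factors through the smooth scheme $Q_P=Q\times_\cX P$. Proposition \ref{prop:good} gives $M(Q_P)^\vee\in\cD$.

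Choose a quasi-compact open $\cU'\subset P$ containing the images of $T\times\AA^1$ and $Q_P$, and a chart $T'$ of $\cU'$. A smooth scheme $Y$ with a morphism to $\cU'$ has a map $M(Y)\simeq M(Y\times_{\cU'}T')\to M(T')$, functorial in $Y$. By homotopy invariance, $M(T'|_\cU)\simeq M(T)\to M(T')$ factors through $M(Q_P)$. Dualise and twist by $\dim P$.
\end{proof}

\section{Nilpotent Higgs bundles and nested Quot schemes}\label{sec:nilp}

Let $\Sigma$ be a smooth projective geometrically connected curve of genus $g$. Let $\cD(\Sigma,e)_{\le\delta}$ be the thick subcategory generated by the motives
\[ M(Y)\{j\},\qquad Y=\Sigma^{(m_1)}\times\dots\times\Sigma^{(m_e)},\qquad \dim Y+j\le\delta, \]
and let $\cD(\Sigma,e)$ be the union over all $\delta$.

Let $\cC$ be the $N$th root stack of $\Sigma$ along a finite, possibly empty, set of rational points, where $N$ is invertible in $k$. Vector bundles on $\cC$ are parabolic bundles on $\Sigma$ \cite{Bor}, and Quot schemes on $\cC$ are disjoint unions of projective schemes \cite{OS}. Fix any line bundle $\cL$ on $\cC$. Let $\cN$ be the stack of pairs $(E,\theta\colon E\to E\otimes\cL)$ on $\cC$ of rank $e$ with $\theta^e=0$.

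\begin{prop}\label{prop:nilp}
The stack $\cN$ is $\cD(\Sigma,e)$-good. If $\cC=\Sigma$ and $\cL=\omega_\Sigma$, it is $\cD(\Sigma,e)_{\le e^2(g-1)}$-good.
\end{prop}

Fix a partition $\lambda$ of $e$, with $r_l$ parts equal to $l$, and a rational number $0<\epsilon<1/e$. Let $W^\bullet$ be the filtration of Lemma \ref{lem:weights}(iii) for this Jordan type. Let $\cS_\lambda$ be the stack of pairs $(E,\theta)$ with a filtration by subbundles $E^c$ of rank $\dim W^c$, such that $\theta E^c\subset E^{c+2}\otimes\cL$ and $\theta$ has Jordan type $\lambda$ at the generic point of the curve. The last condition is open, because Lemma \ref{lem:weights}(ii) shows that $\lambda$ is the largest possible type.

\begin{lemma}\label{lem:Ssmooth}
The stack $\cS_\lambda$ is smooth. If $\cC=\Sigma$ and $\cL=\omega_\Sigma$, its dimension is at most $e^2(g-1)$.
\end{lemma}

\begin{proof}
Give $\fg=\mathcal End(E)$ the induced filtration. As in \cite{BR}, deformations are governed by the complex
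\[ \cK=\big[\fg^{\geq0}\xrightarrow{\ \ad\theta\ }\fg^{\geq2}\otimes\cL\big]. \]
Its cokernel is torsion by Lemma \ref{lem:weights}. So $\mathbb H^2(\cK)=0$, and $\cS_\lambda$ is smooth of dimension $-\chi(\cK)$.

In the canonical case, put $\fm=\fg^{>-2}/\fg^{\geq0}$. Serre duality gives $-\chi(\cK)=e^2(g-1)+\chi(\fm)$. We have $\fm^\vee=\fg^{>0}/\fg^{\geq2}$, and $\ad\theta\colon\fm\to\fm^\vee\otimes\omega_\Sigma$ is generically surjective by Lemma \ref{lem:weights}(i). It is therefore injective, so $\chi(\fm)\le-\chi(\fm)$.
\end{proof}

\begin{lemma}\label{lem:Sgood}
A connected component of $\cS_\lambda$ of dimension $\delta$ is $\cD(\Sigma,e)_{\le\delta}$-good.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:smooth}. The weights are rational, so the Rees construction gives a homotopy from any $T\to\cS_\lambda$ to its associated graded. This is a direct sum over $l$ of chains. After twisting their terms by powers of $\cL$, these are chains $G_1\to\dots\to G_l$ of rank $r_l$ bundles on $\cC\times T$, with fibrewise injective maps.

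There is a fibrewise injection $G_l\to\cO(Z)^{r_l}$ for some divisor $Z$ on $\Sigma$. To see this, take $\dim T+1$ distinct non-stacky closed points $c_j$. On the affine scheme $c_j\times T$, there is a map $G_l\to\cO^{r_l}$ which is invertible at any prescribed finite set of points. Choose these maps one after another. At each stage, the points of $T$ over which no map chosen so far is anywhere invertible form a closed set, and we can make its dimension drop. It is empty at the end. By Serre vanishing, the chosen maps lift to $G_l\to\cO(Z)^{r_l}$, with $Z$ a large multiple of another point.

The graded family thus factors through a finite union $Q$ of connected components of $\prod_lQ_l$, where $Q_l$ parametrises chains of full rank subsheaves $G_1\subset\dots\subset G_l\subset\cO(Z)^{r_l}$. Each $Q_l$ is a tower of Quot schemes of finite length quotients of vector bundles. These are unobstructed, so $Q$ is smooth and projective.

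Let $\GG_m$ act with distinct weights on the summands of each $\cO(Z)^{r_l}$. A fixed chain is a sum of $r_l$ chains of line bundles, and each of these is given by $l$ effective divisors on $\cC$. An effective divisor on $\cC$ is uniquely the sum of a divisor from $\Sigma$ and a fractional part, which is locally constant in families. Every fixed component is therefore a product of $\sum_l lr_l=e$ symmetric powers of $\Sigma$. The Bia{\l}ynicki-Birula decomposition gives $M(Q)^\vee\in\cD(\Sigma,e)_{\le0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nilp}]
The generic ranks of the $\theta^i$ are semicontinuous. So it suffices to treat the locus $\cN_\lambda$ of generic Jordan type $\lambda$. By Lemma \ref{lem:weights}(iii), each point of $\cN_\lambda$ has a unique filtration $E^\bullet$ defining a point of $\cS_\lambda$. Any filtration by subsheaves of the same ranks which $\theta$ shifts by $2$ has saturation $E^\bullet$.

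The functions $\deg E^c$ are constructible by spreading out. They cannot decrease under specialisation, as one sees by saturating a flat limit. Hence they are upper semicontinuous. Over a locus where they are all constant, consider the relative flag Quot scheme of filtrations which have these ranks and degrees and which $\theta$ shifts by $2$. It is proper and bijective on geometric points, so it is a finite universal homeomorphism. Up to nilpotents, it is open and closed in $\cS_\lambda$. The locus is therefore good for the category in the statement, by Lemmas \ref{lem:Ssmooth} and \ref{lem:Sgood}.

To assemble these infinitely many loci, we need lower bounds. The function
\[ \phi=\sum_{c\in\ZZ}c\deg(E^c/E^{c+1})=\sum_{c\in\ZZ,\ c>-e}\deg E^c-e\deg E \]
is upper semicontinuous, with values in $\frac1N\ZZ$. It is bounded below, because for $c>0$ the map $\theta^c\colon E^{-c}/E^{1-c}\to(E^c/E^{c+1})\otimes\cL^c$ is generically bijective. On a level set of $\phi$, the degrees $\deg E^c$ for $c\in\ZZ$ are locally constant. Once they are fixed, \eqref{eq:refined} bounds the remaining degrees from below. We conclude by applying Proposition \ref{prop:good}(ii) first to the sum of the remaining degrees and then to $\phi$.
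\end{proof}

\section{Wall-crossing for sheaves on planar curves}\label{sec:planar}

In this section $k$ is algebraically closed. A projective curve is \emph{planar} if it is Zariski locally an effective Cartier divisor on a smooth surface. It need not be reduced.

\begin{thm}\label{thm:planar}
For every planar curve $D$, the stack $\cP(D)$ is $\cD_D$-good.
\end{thm}

We modify $D$ only by finite birational morphisms. These do not change $\cD_D$, so we simply say \emph{good}.

\subsection{Marked curves and filtered sheaves}

A \emph{marking} of a projective curve $D$ consists of the following data:
\begin{itemize}
\item a finite set $\Delta$ of closed points and an isomorphism $D\setminus\Delta\simeq\coprod_i\Sigma_i^\circ\times\Spec k[z]/(z^{e_i})$, with $\Sigma_i^\circ\subset\Sigma_i$ affine and open;
\item for each $p\in\Delta$, a presentation $\widehat\cO_{D,p}=k[[t]][y]/(f)$, with $f$ monic of some degree $m$ and $f\equiv y^m$ modulo $t$.
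\end{itemize}
Planar curves have markings, by the infinitesimal lifting property of smooth affine curves and by Weierstrass preparation. We call $m$ the \emph{degree} of $p$. The \emph{depth} $r\in\QQ_{>0}\cup\{\infty\}$ of $p$ is the least valuation of a root of $f$.

Let $F$ be a family in $\cP(D)$ over $\Spec B$. Its completion $\widehat F$ at $p$ is a projective $B[[t]]$-module of rank $m$. For $x\in\RR^m$, a \emph{filtration of type $x$} is a family of lattices $F^c\subset\widehat F[1/t]$ with $F^0=\widehat F$ which, locally on $\Spec B$, has the form
\[ F^c=\bigoplus_{i=1}^m t^{\lceil c-x_i\rceil}B[[t]]\,v_i. \]
Thus $F^{c+1}=tF^c$, and the filtration amounts to a flag in $\widehat F/t\widehat F$. It has \emph{level} $s\geq0$ if $yF^c\subset F^{c+s}$ for all $c$, which is a closed condition.

Let $\cX(x,s)$ be the stack of sheaves with such a filtration. Adding the same constant to all the $x_i$ gives an isomorphic stack: one reindexes the filtration and modifies $F$ at $p$ accordingly. We call this a \emph{shift}.

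Using $t$ to identify degrees $c$ and $c+1$, we regard $\gr F$ as graded by $\RR/\ZZ$. It is locally modelled on the graded space $W_x$ with a basis in degrees $x_i$. It carries an endomorphism $\bar y$ of degree $s$. For an $\Aut(W_x)$-orbit $O\subset\End_s$, let $\cX(x,s,O)$ be the stratum on which $\bar y$ lies in $O$.

If $s<r$, the equation $f(y)=0$ gives $y^mF^c\subset F^{>c+ms}$. Then $\bar y$ is nilpotent, and there are finitely many strata.

We impose such data at all the marked points at once. When we discuss one point $p$, the types, levels and any orbit conditions at the other points are fixed and omitted from the notation.

\subsection{The critical level and the blow-up}

\begin{prop}\label{prop:blowup}
Let $p$ have degree $m$ and finite depth $r=q/b$ in lowest terms. There is a finite birational morphism of marked curves $D'\to D$, which is an isomorphism away from $p$, with the following properties.
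\begin{enumerate}[label=\upshape(\roman*)]
\item For each $x$, finitely many strata $\cX(x,r,O)$ are non-empty. Each is isomorphic to a stratum for $D'$, defined at every point over $p$ by an orbit and by a level less than the depth of that point.
\item Either all the points over $p$ have degree less than $m$, or $b=1$ and there is just one, with coordinates $t$ and $y/t^q-\gamma$ for some $\gamma\in k^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $S=\widehat\cO_{D,p}$. Choose integers $\alpha$ and $\beta\geq0$ with $\alpha b+\beta q=1$, taking $\beta=0$ if $b=1$. In $S[1/t]$, put
\[ w=y^b/t^q,\qquad u=t^\alpha y^\beta. \]
Both are integral over $k[[t]]$, by the definition of depth. So $S[w]$ is a product of local rings $S[w]_\gamma$, indexed by the residue $\gamma\in k$ of $w$. At least one index is non-zero.

If the index $0$ occurs, let $S_0$ be the image of $S$ in $S[w]_0$. Then $S_0=k[[t]][y]/(f_0)$, where $f_0$ is the factor of $f$ whose roots have valuation greater than $r$. For $\gamma\neq0$, put $S_\gamma=S[w]_\gamma[u]$. In this ring $w$ is a unit and
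\begin{equation}\label{eq:monomial}
t=u^bw^{-\beta},\qquad y=u^qw^\alpha.
\end{equation}
Hence $S_\gamma$ is local, finite and torsion-free over $k[[u]]$, and generated by $y'=w-\gamma$. It follows that $S_\gamma=k[[u]][y']/(f_\gamma)$, with $f_\gamma$ as in the definition of a marking.

The finite extension $S\subset\prod S_\gamma$ inside $S[1/t]$ defines $D'$. Comparing ranks over $k[[t]]$ gives $m=\deg f_0+b\sum_{\gamma\neq0}\deg f_\gamma$, which proves (ii).

A filtration of level $r$ is stable under $w$, so it splits as $F^c=\bigoplus F^c_\gamma$. The summand $F_0^\bullet$ is a filtration of level $r$ over $S_0$, whose depth exceeds $r$. For $\gamma\ne0$ we have $uF_\gamma^c\subset F_\gamma^{c+1/b}$. This is an equality, because $u^bF_\gamma^c=F_\gamma^{c+1}$ and $u$ is injective. So $c\mapsto F_\gamma^{c/b}$ is a filtration of level $0$ over $S_\gamma$. Conversely, such filtrations give one of level $r$ over $S$, by \eqref{eq:monomial}.

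These constructions work in families. They identify $\cX(x,r)$ with a finite disjoint union of stacks of filtered sheaves on $D'$, indexed by the ways of distributing the $x_i$ among the points over $p$.

The orbit of $\bar y$ is the isomorphism class of the $\RR$-graded $k[t^{\pm1},y]$-module $\bigoplus_cF^c/F^{>c}$. This is the sum of the generalised eigenspaces of $w$. For $\gamma\ne0$, the eigenspace is a graded module over $k[t^{\pm1},y^{\pm1}]=k[u^{\pm1},w^{\pm1}]$. Fixing the orbit at $p$ is thus the same as fixing the orbits at the points over $p$. The latter are nilpotent, so there are finitely many. This proves (i).
\end{proof}

\subsection{Variation of the level}

Let $W$ be a graded space with a homogeneous basis, and let $\xi\in\RR^{\dim W}$. A graded filtration of $W$ has \emph{type $\xi$} if it is conjugate under $\Aut(W)$ to the one in which the basis vectors have weights $\xi_i$. For $\nu\in\End_s$ and $\sigma\in\RR$, define the graded Hessenberg variety
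\begin{equation}\label{eq:hess}
Y(\nu,\xi,\sigma)=\{G^\bullet\text{ of type }\xi:\ \nu G^c\subset G^{c+\sigma}\text{ for all }c\}.
\end{equation}
Its motive is mixed Tate by Proposition \ref{prop:hess}.

\begin{lemma}\label{lem:perturb}
Fix $(x,s)$. For all sufficiently small $(\xi,\sigma)$ with $s+\sigma\ge0$, the stack $\cX(x+\xi,s+\sigma)$ is isomorphic to the relative Hessenberg scheme $Y(\bar y,\xi,\sigma)$ over $\cX(x,s)$. If $\cX(x,s,O)$ is good, so is its preimage in this stack.
\end{lemma}

\begin{proof}
After a shift we may assume that all $\xi_i\geq0$. A filtration of type $x+\xi$ is then a filtration of type $x$ together with a filtration of type $\xi$ on $\gr F$. In an adapted basis, write $yv_j=\sum_{i,l} y_{ijl}\,t^lv_i$. Level $s+\sigma$ means that $y_{ijl}=0$ whenever
\[ (x_i+l-x_j-s)+(\xi_i-\xi_j-\sigma)<0. \]
For small $(\xi,\sigma)$, this inequality holds exactly when the first bracket is negative, or the first is zero and the second is negative. These two cases are the level $s$ condition and the condition in \eqref{eq:hess}.

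Let $\nu\in O$ have stabiliser $Z$. This is the unit group of a finite-dimensional $k$-algebra. Filtering by powers of the radical shows that any $Z$-torsor is a tower of affine bundles over a torsor under a product of general linear groups. So Proposition \ref{prop:good}(iii) applies to $Z$-torsors. The isomorphisms $(\gr F,\bar y)\simeq(W_x,\nu)$ form a $Z$-torsor $P$ over $\cX(x,s,O)$, and $P\times Y(\nu,\xi,\sigma)$ is a $Z$-torsor over the preimage. If the stratum is good, then so are $P$, this product and the preimage.
\end{proof}

Consider the following statements at $p$.
\begin{itemize}[leftmargin=4em]
\item[$\mathsf A(s)$:] $\cX(x,s,O)$ is good for all $x$ and $O$.
\item[$\mathsf B(s)$:] $\cX(x,s)$ is good for all $x$.
\end{itemize}

\begin{prop}\label{prop:wall}
Let $s$ be a real number with $0\le s\le r$.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\mathsf A(s)$ implies $\mathsf B(s')$ for all $s'\ge0$ close to $s$.
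\item If $s<r$ and $\mathsf B(s')$ holds for all $s'>s$ close to $s$, then $\mathsf A(s)$ holds.
\item $\mathsf A(s)$ implies $\mathsf A(s')$ for all $s'\in[0,s]$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Each $\cX(x,s)$ has finitely many strata; for $s=r$ this is Proposition \ref{prop:blowup}. By Lemma \ref{lem:perturb}, $\cX(x',s')$ is good for $(x',s')$ near $(x,s)$. The type matters only modulo $\ZZ^m$, so compactness gives one neighbourhood of $s$ which works for all $x'$.

(ii) Fix $x$ and use induction on the dimension of the nilpotent orbit $O$. Choose $\nu\in O$ for which the given basis is a Jordan basis. Let $\xi$ be its vector of weights, with all $\eta_j=0$. For small $\epsilon>0$, consider the projective morphism
\[ \pi\colon\cX(x+\epsilon\xi,s+2\epsilon)\longrightarrow\cX(x,s). \]
By Lemma \ref{lem:weights}(ii), its image lies in the union of the strata of the orbits in $\overline O$. By Lemma \ref{lem:weights}(iii), it is bijective on geometric points over $\cX(x,s,O)$. The source is good by hypothesis. The preimages of the smaller strata are good by induction and Lemma \ref{lem:perturb}. Hence $\pi^{-1}\cX(x,s,O)$ is good, and so is $\cX(x,s,O)$.

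(iii) Let $I$ be the interval of those $s'\in[0,s]$ such that $\mathsf A$ holds on $[s',s]$, and let $s_0=\inf I$. If $s_0<s$, then (i) gives $\mathsf B$ on $(s_0,s]$ and (ii) gives $\mathsf A(s_0)$. So $s_0\in I$ in every case. If $s_0>0$, then (i) and (ii) give $\mathsf A$ just below $s_0$, a contradiction.
\end{proof}

\subsection{Reduction to nilpotent Higgs bundles}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
We prove the following statement for every marked curve:
\begin{itemize}
\item[$(*)$] every stratum defined at each marked point by a type, an orbit and a level less than the depth is good.
\end{itemize}
This suffices, since $\cP(D)$ is a finite union of strata with $x=0$ and $s=0$.

Call $p$ \emph{resolved} if $f=(y-\varphi(t))^m$ for some $\varphi\in tk[[t]]$. If $p$ is not resolved, its depth is finite. By Propositions \ref{prop:blowup} and \ref{prop:wall}(iii), $(*)$ for $D'$ implies $(*)$ for $D$. Each such blow-up lowers the degree, except in the second case of Proposition \ref{prop:blowup}(ii). If that case recurred forever, all the roots of $f$ would equal a single power series in $t$, and $p$ would be resolved. So after finitely many steps all the marked points are resolved.

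Replacing $y$ by $y-\varphi(t)$ changes nothing at levels less than the valuation of $\varphi$. We may thus assume $f=y^m$ at every marked point. Now $D_{\mathrm{red}}=\coprod\Sigma_i$, we have $m=e_i$ at the points of $\Sigma_i$, and all depths are infinite.

For $\kappa\in\NN$, let $D_\kappa\to D$ be obtained by adjoining $y_\kappa=y/t^\kappa$ at every marked point. Let $\psi=\sum_j\psi_j(t)y^j$ be a non-zero element of $k((t))[y]/(y^m)$, with first non-zero term in degree $j$. For large $\kappa$, it equals $\psi_j(t)t^{\kappa j}y_\kappa^j$ times a unit of $\widehat\cO_{D_\kappa,p}$.

The marking lets us view rational functions on $\Sigma_i$ as such elements. Apply the observation to generators of the ring of an affine neighbourhood of $p$ in $\Sigma_i$, to a uniformiser $\tau$ at $p$, and to $z$. For large $\kappa$ we find that the projection to $\Sigma_i^\circ$ extends over $p$, that $\tau/t$ is a unit, and that some $z/\tau^l$ is a unit multiple of $y_\kappa$. Hence
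\[ D_\kappa\simeq\coprod_i\Spec_{\Sigma_i}\Big(\bigoplus_{j=0}^{e_i-1}L_i^{-j}\Big) \]
for some line bundles $L_i$.

Take levels $s_p>\kappa$ and impose no orbit conditions. A filtration of level $s_p$ on $D$ is the same as one of level $s_p-\kappa$ on $D_\kappa$. Lowering $s_p$ slightly does not change the stack, so we may assume that no $x_i-x_j-s_p$ is an integer. We can then move the types and levels into $\frac1N\ZZ$, for a large prime $N$, again without changing the stack.

Let $\cC_i$ be the $N$th root stack of $\Sigma_i$ along its marked points. The filtered sheaves are now tuples of nilpotent Higgs bundles of rank $e_i$ on the $\cC_i$, with prescribed parabolic weights and with twisting line bundles
\[ \cL_i=L_i\Big(-\sum_{p}(s_p-\kappa)\,p\Big). \]
Their stack is open and closed in a product of stacks $\cN$. It is good by Proposition \ref{prop:nilp} and Lemma \ref{lem:sym}.

Apply Proposition \ref{prop:wall}(ii) at each marked point in turn. This shows that all orbit strata with levels greater than $\kappa$ are good. Applying Proposition \ref{prop:wall}(iii) at each point then gives $(*)$.
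\end{proof}

\begin{cor}\label{cor:jac}
The compactified Jacobian of an integral planar curve $D$ has motive in $\cD_D$. In particular, its motive is mixed Tate if $D$ is rational.
\end{cor}

\begin{proof}
The degree zero part of $\cP(D)$ is a trivial $\GG_m$-gerbe over it, so Lemma \ref{lem:descent}(i) applies.
\end{proof}

\section{The recursive description of the motives of Hitchin fibres}\label{sec:rec}

\subsection{The Harder--Narasimhan recursion}

\begin{prop}\label{prop:HN}
Let $d$ be any integer. If $k$ is algebraically closed, then $\cH^{ss}_{a,d}$ is $\cD_a$-good. If $k$ is arbitrary and $L=\omega_C$, then $\cH^{ss}_{0,d}$ is $\cD(C,n)_{\le n^2(g-1)}$-good.
\end{prop}

\begin{proof}
Both statements hold for the whole stack $\cH_a$, by Theorem \ref{thm:planar} and Proposition \ref{prop:nilp}. It remains to prove them for the unstable locus, which we do by induction on $n$. Twice the area between the Harder--Narasimhan polygon and its chord is an upper semicontinuous function to $\NN$. Its level sets are disjoint unions of Harder--Narasimhan strata, so it suffices to treat one stratum, of type $(n_j,d_j)_j$.

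The stack of Harder--Narasimhan filtrations of this type is proper over the stratum and bijective on geometric points. Since the slopes decrease and $\deg L\geq2g-2$, the relevant groups $\Ext^2$ vanish by \eqref{eq:ext}. Up to nilpotents, this stack is therefore a tower of vector bundle stacks over
\[ \coprod_{a=\prod a_j}\ \prod_j\cH^{ss}_{a_j,d_j}, \]
where $a_j$ is monic of degree $n_j$. The union is finite, and $J_{D_a}=\prod J_{D_{a_j}}$. The first statement follows by induction and Proposition \ref{prop:good}.

In the second statement all the $a_j$ are zero. The tower has relative dimension $(2g-2)\sum_{i<j}n_in_j$, and adding $\sum n_j^2(g-1)$ gives $n^2(g-1)$.
\end{proof}

For coprime $n$ and $d$, Theorem \ref{thm:fibres} now follows from Lemma \ref{lem:descent}(i) and \S\ref{sec:higgs}, because $h^{-1}(a)$ is projective.

\subsection{Strictly semistable Higgs bundles}

\begin{proof}[End of the proof of Theorem \ref{thm:fibres}]
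Let $R$ be a $\QQ$-algebra. All Higgs bundles in this proof are semistable of slope $d/n$, and we omit their degrees. Write $X_a=h^{-1}(a)$.

A point of $X_a$ is a sum $\bigoplus_{i=1}^lS_i^{n_i}$ of distinct stable objects $S_i$ with characteristic polynomials $b_i$. Its \emph{type} $\tau$ is the unordered list of pairs $(b_i,n_i)$. Let $B\subset\prod X_{b_i}$ be the open set of tuples of distinct stable objects, and let $\cB\to B$ be the corresponding $\GG_m^l$-gerbe.

The direct sum map $\prod X_{b_i}\to X_a$ is proper. It sends the complement of $B$ to points with more stable summands, or with as many summands but fewer distinct ones. So the loci $X_\tau$ of fixed type are locally closed and can be removed from $X_a$ one at a time as closed subsets. Moreover, $B\to X_\tau$ is finite, and its fibres are the orbits of the group of permutations preserving the list.

By Lemma \ref{lem:descent}, it suffices to show that every $\cB$ is $\cD_a$-good. Let $\cB'$ be the analogous stack for the first $l-1$ objects. The complement of $\cB$ in $\cB'\times\cH^s_{b_l}$ is a disjoint union of copies of $\cB'\times B\GG_m$. So it suffices to show that $\cH^s_b$ is $\cD_b$-good for every $b$.

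We use induction on the rank and prove this for $b=a$. By Proposition \ref{prop:HN}, we need to show that the preimage of $X_\tau$ in $\cH^{ss}_a$ is good for each strictly semistable type $\tau$. For such a type, $\cB$ is good by induction.

For $\un\in\NN^l$, let $\cX(\un)$ be the stack of tuples in $\cB$ together with an object $F$ whose Jordan--H\"older factors are the $S_i$ with multiplicities $n_i$. By Lemma \ref{lem:descent}, it is enough to show that $\cX(\un)$ is good. Let $\cX(\un,\um)$ be the stratum where $\dim\Hom(S_i,F)=m_i$ for all $i$. We show that it is good by induction on $\sum n_i$ and descending induction on $\sum m_i$. For $\un=0$ we get $\cB$. For $\un\neq0$, only $\um\neq0$ occurs.

Let $\cY\to\cX(\un)$ parametrise injections $\bigoplus S_i^{m_i}\to F$. Taking the cokernel maps $\cY$ to $\cX(\un-\um)$. Over each stratum of the target, $\dim\Ext^2$ is constant by \eqref{eq:ext}, so $\cY$ is a vector bundle stack there. Hence $\cY$ is good.

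Over $\cX(\un,\um')$, the stack $\cY$ parametrises $m_i$ independent vectors in each vector bundle $\Hom(S_i,F)$. It is empty unless $\um'\geq\um$. Otherwise it is a tower of morphisms as in Proposition \ref{prop:good}(iii). The parts with $\um'\ne\um$ are good by the descending induction. So the part over $\cX(\un,\um)$ is good, and hence so is $\cX(\un,\um)$.
\end{proof}

\subsection{Fixed determinant}

\begin{thm}\label{thm:SL}
Let $k$ be algebraically closed, let $n$ be invertible in $k$ and coprime to $d$, and let $R$ be a $\QQ$-algebra. For every $a\in A(k)$ and every line bundle $\Lambda$ of degree $d$, the locus $X_\Lambda\subset h^{-1}(a)$ where $\det E\simeq\Lambda$ has abelian motive.
\end{thm}

\begin{proof}
The determinant, normalised by a base point of $C$, maps $\cP(D_a)$ to $J=\Jac(C)$. For a stack $\cX$ over $J$, let $\cX'$ be its pullback along $[n]\colon J\to J$. Translating the map to $J$ does not change $\cX'$ up to isomorphism. Tensor product identifies $X_\Lambda\times J$ with $h^{-1}(a)'$. So it suffices to show that $(\cH^{ss}_{a,d})'$ is good for the category of abelian motives.

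Every stack in the proof of Theorem \ref{thm:planar} maps to $J$, by forgetting filtrations and pushing forward to $D_a$. The morphisms used there and in Proposition \ref{prop:HN} commute with these maps, except that shifts translate them. The stratifications, and the morphisms to which we applied Proposition \ref{prop:good}(iii), are stable under base change. So the proofs apply to the covers $\cX'$ once two points are checked.

First, products $\prod\cX_j$ map to $J$ by the sum of maps from the factors. Then $(\prod\cX_j)'$ is a finite \'etale Galois quotient of $\prod\cX_j'$, and Lemma \ref{lem:descent}(ii) applies.

Second, in Lemma \ref{lem:Sgood} the map to $J$ is constant along the homotopy and along the $\GG_m$-orbits in $Q$. So the homotopy and the action lift to the covers. The fixed components of $Q'$ are pullbacks of $[n]$ to products of symmetric powers. A morphism from a product of curves to $J$ is a sum of morphisms from the factors. Each fixed component is therefore dominated by a product of smooth projective curves. Thus $M(Q')$ is abelian, and Lemma \ref{lem:smooth} applies.
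\end{proof}

\subsection{Consequences of purity for the total space}

\begin{proof}[Proof of Theorem \ref{thm:total}]
(i) Put $\delta=n^2(g-1)+1=\frac12\dim H_{n,d}$. Proposition \ref{prop:HN}, Lemma \ref{lem:descent}(i) and \S\ref{sec:higgs} give $M(h^{-1}(0))\in\cD(C,n)_{\le\delta}$.

Let $\GG_m$ scale the Higgs field, and let $F$ run over the fixed components. The Hitchin map is proper, and it is equivariant for an action on $A$ with positive weights. So $h^{-1}(0)$ is filtered by the repelling sets of the $F$, which are affine space fibrations of rank $c_F$. The localisation triangles split, since $\Hom(M,M'[1])=0$ for Chow motives $M$ and $M'$. Hence
\[ M(h^{-1}(0))\simeq\bigoplus_FM(F)\{c_F\}\simeq M(H_{n,d}). \]

Serre duality pairs the tangent weights $i$ and $1-i$ along $F$, so $\dim F+c_F=\delta$. Therefore $M(F)\simeq(M(F)\{c_F\})^\vee\{\delta\}$. This lies in the thick subcategory generated by the non-negative twists of the motives $M(C^{(m_1)}\times\dots\times C^{(m_n)})$, and hence so does $M(H_{n,d})$.

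A Chow motive in the thick subcategory generated by a set of Chow motives is a direct factor of a finite sum of members of that set. This follows from \cite[Theorem 4.3.2]{Bo}, by the argument in \cite[\S6.3]{HP}, and it proves (i).

(ii) The first claim follows from (i) and Lemma \ref{lem:sym}. The converse is clear for $n=1$. For $n\geq2$, we may twist by a line bundle so that $0<d<n$. Consider $E=L_1\oplus\dots\oplus L_n$, with $\deg L_i=1$ for $i\le d$ and $\deg L_i=0$ otherwise. Let $\theta$ be given by non-zero maps $L_i\to L_{i+1}\otimes\omega_C$. The proper invariant subbundles are the $\bigoplus_{i>j}L_i$, and their slopes are less than $d/n$. These Higgs bundles are therefore stable, and they form a fixed component
\[ F\simeq\Jac(C)\times C^{(2g-3)}\times\big(C^{(2g-2)}\big)^{n-2}. \]
For $g\geq3$ we have $2g-3\geq g$. By Lemma \ref{lem:sym}, $M(\Jac(C)^n)$ is then a direct factor of $M(F)$.

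(iii) With rational coefficients, $M(C)=R\oplus M_1\oplus R\{1\}$ and $M(C^{(m)})=\Sym^mM(C)$. We have $\Sym^iM_1=0$ for $i>2g$, and $\Sym^{2g-i}M_1\simeq(\Sym^iM_1)\{g-i\}$ for $i\le g$ by \cite{Ku}. So $M(C^{(m)})$ is a direct factor of a sum of non-negative twists of $M(C^g)$. The first claim now follows from (i).

For a complex curve of genus $g\ge3$, part (ii) shows that the cohomology of $H_{n,d}$ contains a Tate twist of $H^{ng}(\Jac(C)^n)$. It thus has a non-zero Hodge component of some type $(p,q)$ with $p-q=ng$. No Tate twist of the cohomology of a smooth projective variety of smaller dimension has one.
\end{proof}

\appendix
\section{Motives of graded Hessenberg varieties}\label{app}

The nilpotent case below adapts the paving argument of De Concini, Lusztig and Procesi \cite{DLP}; for ungraded Hessenberg varieties, see \cite{Ty}. The invertible case uses the reduction method of Deligne and Lusztig \cite{DL}.

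\begin{prop}\label{prop:hess}
Let $k$ be algebraically closed. For every $\nu\in\End_s$, every $\xi$ and every $\sigma$, the variety $Y=Y(\nu,\xi,\sigma)$ of \eqref{eq:hess} has mixed Tate motive.
\end{prop}

\begin{proof}
We call a variety \emph{Tate} if its compactly supported motive is mixed Tate.

\emph{Step 1: nilpotent $\nu$.} We treat more generally $Y=\{gP:g^{-1}\nu g\in V\}$, where $P\subset\Aut(W)$ is parabolic and $V\subset\End_s$ is a $P$-stable linear subspace. Choose distinct rational numbers $\eta_j$. The weights are then distinct, so the stabiliser of $W^\bullet$ is a Borel subgroup $B$.

Consider a Schubert cell $BgP/P$. The preimage of $Y$ under the smooth surjection $b\mapsto bgP$ is $\{b\in B:b^{-1}\nu b\in gVg^{-1}\}$. This is the preimage of a linear subspace under the smooth map of Lemma \ref{lem:weights}(ii). So $Y$ meets the cell in a smooth closed subscheme. A multiple of the weights defines a cocharacter which rescales $\nu$, and hence preserves $Y$. It contracts the cell to a point. By \cite{BB}, the intersection is empty or an affine space.

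\emph{Step 2: reduction to one eigenvalue.} If $\nu$ is not nilpotent, then $s$ has finite order $b$ in $\RR/\ZZ$, and $\nu^b$ has degree zero. Suppose that $\nu^b$ has several eigenvalues. Then there is a graded decomposition $(W,\nu)=(W',\nu')\oplus(W'',\nu'')$ in which $\nu'$ and $\nu''$ have no common eigenvalue.

Stratify the flag variety by the types of the filtrations $G'$ and $G''$ induced on $W'$ and $W/W'$. Each filtration is $(1+\phi)(G'\oplus G'')$ with $\phi\in\Hom_0(W'',W')$, and $\phi$ is unique modulo filtered maps. The filtration lies in $Y$ exactly when $G'$ and $G''$ lie in their Hessenberg varieties $Y'$ and $Y''$ and $\nu'\phi-\phi\nu''$ shifts filtrations by $\sigma$.

The map $\phi\mapsto\nu'\phi-\phi\nu''$ is a bijection $\Hom_0\to\Hom_s$. So each stratum of $Y$ is the kernel of a surjection of vector bundles
\[ \Hom_0/\Hom_0^{\geq0}\longrightarrow\Hom_s/\Hom_s^{\geq\sigma} \]
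on some $Y'\times Y''$. By induction on $\dim W$, we may assume that $\nu^b$ has a single eigenvalue $\gamma\neq0$.

\emph{Step 3: invertible $\nu$.} The variety $Y$ is a product over the cosets of $\ZZ s$ in $\RR/\ZZ$, so we may assume that $W$ is supported on one coset. Use powers of $\nu$ to identify its $b$ graded pieces with $k^m$. Let $g$ be the resulting automorphism $\nu^b$ of $k^m$, so that $g-\gamma$ is nilpotent.

Refine all the filtrations to complete flags. This replaces $Y$ by a tower of projective bundles over it, which is harmless. The Hessenberg conditions depend only on the relative positions of consecutive flags. So the new variety is stratified by varieties
\[ Y(w_1,\dots,w_b)=\{(F_0,\dots,F_b):\ F_b=gF_0,\ \operatorname{pos}(F_{i-1},F_i)=w_i\},\qquad w_i\in S_m. \]
We show that these are Tate for sequences of any length, by induction on $\sum\ell(w_i)$.

Factoring some $w_i$ with additive lengths does not change the variety. Neither does rotating the sequence, by $(F_0,\dots,F_b)\mapsto(F_1,\dots,F_b,gF_1)$. For a simple reflection $\tau$, split $Y(\tau,\tau,\underline w)$ according to whether $F_0=F_2$. The closed part is an affine line bundle over $Y(\underline w)$. The open part is a $\GG_m$-torsor over $Y(\tau,\underline w)$. So the induction applies whenever these moves produce two equal adjacent simple reflections. This leaves the case of a single element $w$.

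By \cite[Theorem 3.2.9]{GP}, $w$ can be taken to an element of minimal length in its conjugacy class by conjugations by simple reflections which never increase the length. A step which changes the element but not its length is a rotation. A step which lowers the length produces two equal adjacent reflections after a rotation. We may therefore assume that $w$ has minimal length in its class.

Such a permutation is a product of distinct simple reflections, indexed by a set $I$. Any two orders of this product are related by rotations and commutations, since the Dynkin diagram is a path. So the variety depends only on $I$, and we write it as $Y_I$. Consider
\[ \{V_\bullet:\ gV_i=V_i\text{ for }i\notin I,\quad gV_i\subset V_{i+1}\text{ for }i\in I\}. \]
The relative positions of $V_\bullet$ and $gV_\bullet$ allowed here are the products, in monotone order, of the reflections in the subsets $I'\subset I$. So this variety is stratified by the $Y_{I'}$. It is also defined by the conditions $(g-\gamma)V_i\subset V_i$ for $i\notin I$ and $(g-\gamma)V_i\subset V_{i+1}$ for $i\in I$. It is therefore Tate by Step 1. The strata with $I'\ne I$ are Tate by induction, and hence so is $Y_I$.
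\end{proof}

\end{document}
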